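# Affinoid Spaces Without Overconvergent Structure

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct reduced affinoid hypersurfaces of every dimension n ≥ 2, normal for n ≥ 3, which are not even locally associated with dagger spaces. Their singular locus is a closed disk. This is optimal, since spaces with finitely many singular points are always locally associated with dagger spaces.

## Introduction

Let k be a field of characteristic zero, complete for a non-trivial non-archimedean valuation. In [4], Grosse-Klönne defines de Rham cohomology for an arbitrary k-rigid space by embedding it, at least locally, into the rigid space of a smooth dagger space. His finiteness theorem ([4], 3.1) assumes that the space is *quasi-dagger*, meaning that it has an admissible covering by rigid spaces associated with dagger spaces. Smooth spaces and analytifications of schemes have this property. Whether every rigid space has it is not decided in [4].

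The deepest questions raised by [4] are whether its Betti numbers agree with the ℓ-adic ones, and the monodromy-weight conjecture which appears in its last section. I tried to settle these and did not succeed. The result proved here is much more modest, and I do not claim that it matches [4] in importance. It shows that the quasi-dagger hypothesis is a real restriction, and it finds the smallest singular loci for which the hypothesis can fail.

Let f ∈ k⟨t⟩. Choose ε ∈ k* such that |ε| and |ε|·‖f‖ are less than |6|, and put

  λ = 2 + εt,  μ = 3 + εf(t),  F = xy(x − y)(x − λy)(x − μy).

For m ≥ 0 define

  X_m(f) = Sp( k⟨t, x, y, u₁, …, u_m⟩ / (F − u₁⁶ − … − u_m⁶) ).

Call f *overconvergent* if it converges on a disk of radius greater than 1.

**Theorem.**

(a) *X_m(f) is reduced of dimension m + 2. Its singular locus is the disk Z = {x = y = u₁ = … = u_m = 0}. It is normal if m ≥ 1.*

(b) *X_m(f) is quasi-dagger if and only if f is overconvergent.*

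(c) *An affinoid space whose non-smooth locus is finite is quasi-dagger.*

So reduced curves and normal surfaces are always quasi-dagger, while reduced surfaces and normal threefolds need not be. For the examples, one cannot define de Rham cohomology by choosing dagger structures on pieces of the space itself.

The idea of storing a function in the cross ratios of a moving configuration of lines is Whitney's [6]. He used it to exhibit a complex analytic germ which is not isomorphic to an algebraic one. As I recall, examples of non-algebraizable non-archimedean spaces are attributed to Gabber, and the phenomenon below may be familiar to experts. In the positive direction, the basic result is Elkik's algebraization of smooth affinoids [2].

The obstruction used here differs from Whitney's. Every classical point of X_m(f) has a neighbourhood carrying a dagger structure, and transcendence of f does no harm as long as f is overconvergent. The failure occurs at the Gauss point of Z.

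Section 0 collects the facts on dagger spaces that we use. Section 1 shows that a dagger structure forces the cross ratios to be overconvergent. Section 2 proves (a) and (b), and section 3 proves (c).

## 0. Dagger spaces

We follow the notation of [4]. The completion of a dagger algebra A is written A′, and the rigid space associated with a dagger space Y is written Y′. We use the following results of [3], §§1–2; several are recalled in [4], §0.

**(D1)** A dagger algebra A is noetherian and A → A′ is faithfully flat. A is reduced if and only if A′ is. A finite A-algebra C is a dagger algebra, and C′ = C ⊗_A A′.

**(D2)** The map Y′ → Y is an isomorphism of G-topological spaces, and the affinoid subdomains of Y form a basis of the G-topology. Tate's acyclicity theorem holds for dagger algebras. In particular, A and A′ have the same idempotents.

**(D3)** A morphism of affinoid dagger spaces whose associated rigid morphism is an isomorphism is itself an isomorphism.

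**(D4)** A has a universal finite module of differentials Ω¹_A, and Ω¹_A ⊗_A A′ = Ω¹_{A′}.

**(D5)** Smooth rigid spaces are quasi-dagger.

Let D = Sp(k⟨t⟩) and D† = Sp(k⟨t⟩†). Let k° be the valuation ring of k. For a monic polynomial g ∈ k°[t] put

  D_g = {|t| ≤ 1, |g(t)| ≥ 1},

and let D_g† be the corresponding rational subdomain of D†.

**Lemma 0.1.** *In a finite covering of D by affinoid subdomains, some member contains a set D_g.*

PROOF: By [1], 8.2.2, the covering is refined by a rational covering

  V_i = {|h_j| ≤ |h_i| for all j},

where h₁, …, h_r ∈ k⟨t⟩ have no common zero. After scaling and renumbering we may assume 1 = ‖h₁‖ ≥ ‖h_j‖ for all j. Choose a monic g ∈ k°[t] whose reduction is a scalar multiple of the reduction of h₁. On D_g we have |h₁| = 1, so D_g ⊂ V₁. ∎

**Lemma 0.2.** *Let f ∈ k⟨t⟩. If the restriction of f to D_g lies in O(D_g†), then f is overconvergent.*

PROOF: For some ρ > 1 in |k*| ⊗ Q, the restriction extends to a function f₁ on

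  W = {|t| ≤ ρ, |g| ≥ ρ⁻¹}.

Over an algebraically closed extension of k, the space W ∩ D is a closed disk with finitely many open disks removed. It is therefore smooth and connected. Since f and f₁ agree on its non-empty open subspace D_g, they agree on all of W ∩ D.

If |t| > 1 then |g(t)| ≥ 1. Hence W and D form a finite affinoid covering of the disk of radius ρ, and f and f₁ glue to a function on that disk. ∎

## 1. Cross ratios

**1.1** Let B be a ring and N a finite locally free B-module. A *line* in N is a direct summand of rank one. Call two lines *distinct* if they differ in every fibre over Spec(B).

Let ℓ₁, ℓ₂, ℓ₃, ℓ₄ be pairwise distinct lines, with ℓ₃ and ℓ₄ contained in ℓ₁ ⊕ ℓ₂. Then ℓ₃ and ℓ₄ are the graphs of isomorphisms α₃, α₄ : ℓ₁ → ℓ₂. Their *cross ratio* is

  α₃⁻¹α₄ ∈ Aut(ℓ₁) = B*.

It commutes with base change. The lines spanned by x, y, x − y and x − λy have cross ratio λ.

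**Lemma 1.2.** *Let B be a dagger algebra, N a finite locally free B-module, and L a line in Sym^d N. Suppose that L ⊗_B B′ is generated by a product v₁⋯v_d, where the v_j span pairwise distinct lines in N ⊗_B B′. Then there are lines ℓ_j ⊂ N with ℓ_j ⊗_B B′ = B′v_j.*

PROOF: Let P → Spec(B) be the projective bundle of lines in N, with tautological line ℓ. Let T ⊂ P be the zero scheme of the map

  L_P → Sym^d(N_P/ℓ).

Thus T parametrizes the linear factors of L. Its formation commutes with base change.

Put T′ = T ⊗_B B′. The v_j define d disjoint sections of T′ → Spec(B′). By unique factorization, these sections contain every point of every geometric fibre.

The geometric fibres are also reduced. To see this, write v₁⋯v_d = v_jG over an algebraically closed field. A tangent vector at the point v_j is represented by a linear form w satisfying wG + v_jH = 0 for some form H. Since v_j does not divide G, it divides w. So the tangent vector is zero.

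It follows that T′ → Spec(B′) is unramified, so its sections are open immersions. Hence T′ is the disjoint union of the d sections. By faithful flatness, T = Spec(C) for a finite B-algebra C.

By (D1), C is a dagger algebra with C′ = (B′)^d. By (D2), the idempotents of this decomposition lie in C. Thus C = C₁ × … × C_d with C_j ⊗_B B′ = B′. Faithful flatness gives C_j = B. The resulting sections of T are the required lines. ∎

**1.3** Write X = X_m(f). By the choice of ε, each of

  λ, μ, λ − 1, μ − 1, λ − μ

is a unit of k⟨t⟩. So the five linear factors of F span pairwise distinct lines. We identify Z with D by the coordinate t.

**Proposition 1.4.** *Z is the non-smooth locus of X.*

PROOF: The non-smooth locus is defined on X by the partial derivatives of F − Σu_i⁶. They all vanish on Z.

Conversely, suppose they all vanish at a point. Since char(k) = 0, the derivatives in the u_i give u_i = 0. For each value of t, the binary form F has distinct linear factors. Hence ∂F/∂x and ∂F/∂y vanish together only at x = y = 0. ∎

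**Proposition 1.5.** *Let U ⊂ X be an affinoid subdomain meeting Z. Suppose O(U) = A′ for a dagger algebra A. Then there is a dagger algebra B with B′ = O(U ∩ Z) which contains the restrictions of t and f.*

PROOF: Let J ⊂ A be the (m + 2)-th Fitting ideal of Ω¹_A. Put I = √J and B = A/I.

By (D4), JA′ is the corresponding Fitting ideal of Ω¹_{A′}. By 1.4, its zero set is U ∩ Z. By (D1), the ring B′ = A′/IA′ is reduced. Therefore

  IA′ = (x, y, u₁, …, u_m)A′ and B′ = O(U ∩ Z).

Define

  N = I/I²,  L = Ker( Sym⁵_B N → I⁵/I⁶ ).

Since A → A′ is flat, tensoring with B′ gives the same objects formed from IA′.

The equation of X has initial form F with respect to the ideal (x, y, u₁, …, u_m). This form has degree 5 and is non-zero in every fibre over Z. So N ⊗_B B′ is free on x, y, u₁, …, u_m, and L ⊗_B B′ is the line spanned by F. By faithful flatness, N is locally free and L is a line in Sym⁵N.

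By 1.2, the lines spanned by

  x, y, x − y, x − λy, x − μy

come from lines ℓ₁, …, ℓ₅ in N. They are pairwise distinct and lie in ℓ₁ ⊕ ℓ₂, because both properties can be checked over B′.

The cross ratios of (ℓ₁, ℓ₂, ℓ₃, ℓ₄) and (ℓ₁, ℓ₂, ℓ₃, ℓ₅) lie in B and map to λ and μ in B′. Hence B contains t = (λ − 2)/ε and f = (μ − 3)/ε. ∎

## 2. The examples

**Theorem 2.1.** *X_m(f) is reduced, and it is normal for m ≥ 1. It is quasi-dagger if and only if f is overconvergent.*

PROOF: As a hypersurface in a polydisk, X is Cohen–Macaulay. By 1.4, its singular locus has codimension m + 1. Serre's criteria give the first sentence.

If f is overconvergent, the defining equation lies in k⟨t, x, y, u₁, …, u_m⟩†. It then defines a dagger space whose associated rigid space is X.

Conversely, let X be quasi-dagger. By (D2) and quasi-compactness, X is covered by finitely many affinoid subdomains whose algebras are completions of dagger algebras. Their intersections with Z cover D. By 0.1, one of them, say U, satisfies U ∩ Z ⊃ D_g for some g.

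Let B be the dagger algebra given by 1.5. It contains t, hence also g(t). We may therefore form the rational subdomain

  Sp(B₁) = {|g(t)| ≥ 1} ⊂ Sp(B).

Its associated rigid space is D_g, and B₁ contains the restrictions of t and f.

The element t defines a morphism of dagger spaces Sp(B₁) → D_g†, whose associated rigid morphism is the identity of D_g. By (D3), it is an isomorphism. Thus B₁ = O(D_g†) as subrings of O(D_g). So f restricts to an element of O(D_g†), and 0.2 shows that f is overconvergent. ∎

**2.2** Example. Choose π ∈ k with 0 < |π| < 1, and let

  f = Σ_{n≥1} πⁿ t^{n²}.

This series lies in k⟨t⟩. It is not overconvergent, since |π|ⁿρ^{n²} is unbounded for every ρ > 1. The same holds over every complete extension of k. So X_m(f) is not quasi-dagger, and it remains so after any extension of the ground field.

**2.3** The coefficients of f can be changed by arbitrarily small amounts so as to make f a polynomial. They can also be changed by arbitrarily small amounts so as to make it non-overconvergent. Within the family X_m(f), both the quasi-dagger members and the others are therefore dense.

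## 3. Isolated singularities

**Proposition 3.1.** *Let X be an affinoid space whose non-smooth locus S is finite. Then X is quasi-dagger.*

PROOF: We first give each point s ∈ X an affinoid neighbourhood with a dagger structure. By Noether normalization ([1], 6.1.2), there is a finite morphism

  q : X → Sp(k⟨T₁, …, T_n⟩).

Let P_i be the minimal polynomial of T_i(q(s)) over k. It is monic, with coefficients in k°. For r < 1 in |k*| ⊗ Q put

  Δ(r) = {|P_i(T_i)| ≤ r for all i},  X(r) = q⁻¹(Δ(r)).

The inequality |P_i(T_i)| ≤ r already implies |T_i| ≤ 1. So the map (P₁, …, P_n) makes Δ(r) finite over the polydisk Dⁿ(r) of radius r. Consequently X(r) is finite over Dⁿ(r).

Fix r < r₁ < 1. Then X(r) is the inverse image of Dⁿ(r) under the finite map X(r₁) → Dⁿ(r₁). The algebra

  O(X(r₁)) ⊗_{O(Dⁿ(r₁))} O(Dⁿ(r)†)

is finite over O(Dⁿ(r)†). By (D1), it is a dagger algebra with completion O(X(r)). Hence X(r) is associated with a dagger space.

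Now consider the finite covering 𝔘_s of X consisting of X(r) and the n subdomains {|P_i(T_i)| ≥ r}. The point s lies only in the member X(r).

Take the common refinement, by intersections, of the coverings 𝔘_s for s ∈ S. This is a finite affinoid covering of X. A member which does not meet S is smooth, so it is quasi-dagger by (D5). A member containing some s ∈ S is an admissible open subset of the corresponding X(r), so it is associated with a dagger space by (D2). ∎

**Corollary 3.2.** *Reduced rigid curves and normal rigid surfaces are quasi-dagger. This fails for reduced spaces in every dimension at least 2, and for normal spaces in every dimension at least 3.*

PROOF: Since char(k) = 0, smoothness is equivalent to regularity. A reduced affinoid curve or a normal affinoid surface therefore has finite non-smooth locus, and 3.1 applies to each member of an admissible affinoid covering. The second sentence follows from 2.1 and 2.2. ∎
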